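\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\Q{{\mathbb Q}}
\def\A{{\cal A}}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{An elementary proof of Zvonkine's theorems on tree series,
moduli spaces of curves, and ramified coverings of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The series $\sum n^{n-1}q^n/n!$ and $\sum n^nq^n/n!$ generate an
algebra~$\A$. Zvonkine showed that it contains certain generating
series of intersection numbers on moduli spaces of curves. Using the
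ELSV formula, he deduced that it also contains the series that count
coverings of the sphere with given genus and given nonsimple
ramification.

We prove the two theorems independently of each other. The first
reduces to expanding one exponential in two ways. For the second we
need only Frobenius's character formula and elementary identities for
orthogonal polynomials. Moduli spaces, the ELSV formula, and the
induction on the number of ramification points disappear from its proof.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\A=\Q[Y,Z]\subset\Q[[q]]$, where
$$
Y=\sum_{n\geq1}\frac{n^{n-1}}{n!}\,q^n,
\qquad
Z=\sum_{n\geq1}\frac{n^{n}}{n!}\,q^n.
$$
D.~Zvonkine~\cite{Z1} found two families of generating series inside
this algebra. Our purpose is to give short and complete proofs of both
results.

\paragraph{SECTION~\ref{Sec:A}}
collects the few facts about $\A$ that we use.

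\paragraph{SECTION~\ref{Sec:moduli}}
treats the first family. Let $\oM_{g,n}$ be the moduli space of stable
curves and $\psi_i$ the first Chern class of the cotangent line at the
$i$th marked point. A class on $\oM_{g,p}$ and its pull-backs under
forgetful maps are written with the same letter.

\begin{theorem}\label{Thm:integral}
Let $2g-2+p>0$ and $\beta\in H^*(\oM_{g,p},\Q)$. Let $b_1,\dots,b_p$ be
positive integers with sum $m$. Then $\A$ contains the series
$$
F(q)=\sum_{l\geq0}\frac{q^{m+l}}{l!}\int_{\oM_{g,p+l}}
\frac{\beta}{\prod_{i=1}^p(1-b_i\psi_i)\,\prod_{j=1}^l(1-\psi_{p+j})}\,.
$$
\end{theorem}

For $p=0$ this is Theorem~1 of~\cite{Z1}. For arbitrary $p$ it is the
generalization given there in Section~3.5.

\paragraph{SECTION~\ref{Sec:coverings}}
treats the second family and is the main part of the paper. We describe
coverings by their monodromy.

\begin{definition}
Let $\mu=(b_1,\dots,b_p)$ be a partition of $m$. Its {\em degeneracy}
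is $m-p$. A {\em marked permutation} of type $\mu$ is a permutation of
$\{1,\dots,n\}$ together with an $m$-element subset, such that the
permutation has cycle type $\mu$ on the subset and fixes all other
points.
\end{definition}

\begin{notation}
Given partitions $\mu_1,\dots,\mu_k$ of total degeneracy $r$, put
$c(n)=2n+2g-2-r$. Consider the lists formed by $k$ marked permutations
of types $\mu_1,\dots,\mu_k$ followed by $c(n)$ transpositions, whose
product is the identity and which generate a transitive subgroup of
$\mathfrak S_n$. Their number divided by $n!$ is denoted by
$h_{g,n;\mu_1,\dots,\mu_k}$.
\end{notation}

By the Riemann existence theorem and the Riemann--Hurwitz formula, these
are the Hurwitz numbers of~\cite{Z1}. They count connected $n$-sheeted
coverings of genus $g$ with weights $1/|{\rm Aut}|$, the parts equal
to~$1$ standing for marked simple preimages.

\begin{theorem}\label{Thm:Hurwitz}
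Let $g,k\geq0$ with $(g,k)\neq(1,0)$, and let $\mu_1,\dots,\mu_k$ be
nonempty partitions. Then $\A$ contains the series
$$
H_{g;\mu_1,\dots,\mu_k}(q)=
\sum_{n\geq1}\frac{h_{g,n;\mu_1,\dots,\mu_k}}{c(n)!}\,q^n.
$$
\end{theorem}

Terms with $c(n)<0$ are omitted, and for $k=0$ we write $H_g$. This is
Theorem~2 of~\cite{Z1}, as stated in Section~4.2 of that paper. (Its
introduction has the misprint $n!$ for $c(n)!$.)

The shortest earlier proof we know is the one in~\cite{Z2}; see
also~\cite{Sage}. For $k\leq1$, the ELSV formula~\cite{ELSV} turns
Hurwitz numbers into integrals over $\oM_{g,n}$, which are summed by a
formula of Goulden, Jackson and Vakil~\cite{GJV}, in a form due to
Kazarian. The unstable cases are computed separately. One then argues
by induction on~$k$, merging two ramification points and following the
components into which the covering splits. Most of the difficulty lies
in the ELSV formula. Its proofs use either the geometry of spaces of
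maps or, as in~\cite{DKOSS}, the infinite wedge space, topological
recursion and Givental's theory.

We work directly with the sum over Young diagrams that counts the
coverings, for all $k$ at once. The Toda equation for this sum shows
immediately that $(q\,d/dq)^2H_g\in\A$. The obstacle to going further
is that $\A$ is not closed under integration. Our main observation is
that no integration is needed: a difference equation in an auxiliary
variable recovers the required series from their derivatives by
operations that preserve~$\A$.

\paragraph{SECTION~\ref{Sec:sources}}
says where the ingredients of this proof come from.

\paragraph{Notation.} The following symbols are used throughout.

\bigskip

\noindent
\begin{tabular}{lp{27em}}
$n$ & The number of sheets; the size of a Young diagram $\lambda$.\\
$\dim\lambda$ & The dimension of the irreducible representation
$\lambda$ of $\mathfrak S_n$.\\
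$u$ & The variable that counts simple ramification points.\\
$D$ & The operator $q\,\partial/\partial q$.\\
$S$ & The substitution $q\mapsto qe^u$.\\
$(z)_b$ & The product $z(z-1)\cdots(z-b+1)$.\\
$\Delta(x)$ & The Vandermonde product $\prod_{i<j}(x_i-x_j)$.
\end{tabular}

\section{The algebras $\A$ and $\A((u))$}
\label{Sec:A}

By Lagrange inversion, $Y$ is the unique solution of $Y=qe^Y$ in
$q\Q[[q]]$. Applying $D$ to this equation gives $Z=DY=Y/(1-Y)$.
Therefore
$$
\A=\Q\left[Y,\frac1{1-Y}\right]\qquad\mbox{and}\qquad D\A\subset\A.
$$

In Section~\ref{Sec:coverings} we compute in the field
$K=\Q((u))((q))$, with the $q$-adic topology. On it, $D$ is a
derivation and $S$ is an automorphism commuting with $D$. Let
$$
R=\A((u))\subset K
$$
be the subring of series $\sum_{j\geq j_0}a_j(q)u^j$ with all
$a_j\in\A$. It is preserved by~$D$.

\begin{proposition}\label{Prop:shift}
If $f\in K$ and $Df\in R$, then $S^{\pm1}f-f\in R$. In particular,
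$S$ and $S^{-1}$ preserve $R$.
\end{proposition}

\paragraph{Proof.}
Comparing the coefficients of each power of $q$, we see that
$$
S^{\pm1}f-f=\sum_{j\geq1}\frac{(\pm u)^j}{j!}\,D^{j-1}(Df).
$$
Only finitely many terms contribute to a given power of $u$. \qed

\section{Integrals over $\oM_{g,n}$}
\label{Sec:moduli}

We use the classical string and dilaton relations~\cite{Witten}. If
$2g-2+n>0$ and $\pi:\oM_{g,n+1}\to\oM_{g,n}$ forgets the last point,
then
\begin{align*}
\pi_*(\psi_1^{d_1}\cdots\psi_n^{d_n})
&=\sum_{i:\,d_i>0}\psi_1^{d_1}\cdots\psi_i^{d_i-1}\cdots\psi_n^{d_n},\\
\pi_*(\psi_1^{d_1}\cdots\psi_n^{d_n}\,\psi_{n+1})
&=(2g-2+n)\,\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{align*}

\paragraph{Proof of Theorem~\ref{Thm:integral}.}
Put $a=2g-2+p$. Define a linear bracket on monomials in commuting
variables $\tau_0,\tau_1,\dots$ by
$$
\{\tau_{d_1}\cdots\tau_{d_l}\}=\int_{\oM_{g,p+l}}
\frac{\beta\;\psi_{p+1}^{d_1}\cdots\psi_{p+l}^{d_l}}
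{(1-b_1\psi_1)\cdots(1-b_p\psi_p)}\,.
$$
It vanishes when $\sum d_j>3g-3+p+l$, so we may insert the infinite sums
$$
\sigma=\tau_0+\tau_1+\tau_2+\cdots,\qquad \rho=\tau_2+\tau_3+\cdots.
$$
In particular, $F=\sum_l\{\sigma^l\}\,q^{m+l}/l!$.

Lowering the exponent of $\psi$, as in the string relation, multiplies
$1/(1-b\psi)$ by $b$ and annihilates~$1$. Hence the two relations and
the projection formula give
$$
\{\tau_0^{i+1}\sigma^l\}=(m+l)\,\{\tau_0^i\sigma^l\},
\qquad
\{\tau_1^{i+1}\rho^l\}=(a+l+i)\,\{\tau_1^i\rho^l\}.
$$
For a formal variable $y$, this means that
$$
\{e^{-y\tau_0}\sigma^l\}=e^{-(m+l)y}\{\sigma^l\},
\qquad
\{e^{y\tau_1}\rho^l\}=(1-y)^{-a-l}\{\rho^l\}.
$$
But $e^{-y\tau_0}e^{y\sigma}=e^{y\tau_1}e^{y\rho}$. Take the bracket of
both sides, multiply by $y^m$, and set $y=Y$, so that $ye^{-y}=q$. The
result is
\begin{equation}\label{Eq:F}
F=\frac{Y^m}{(1-Y)^a}\sum_{l\geq0}\{\rho^l\}\,\frac{Z^l}{l!}\,.
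\end{equation}
The sum is finite, because $\{\rho^l\}=0$ when $2l>3g-3+p+l$. \qed

\begin{remark}
Only the two relations and the dimension bound were used, so the proof
also covers the abstract brackets of~\cite{Z1}.
Formula~(\ref{Eq:F}) itself is known. For Hodge classes it is
Kazarian's formula, reported in~\cite[Section~3.2]{Z2}, which is a form
of the Itzykson--Zuber ansatz~\cite{IZ} proved
in~\cite[Theorem~3.1]{GJV}. The identity $\sigma-\tau_0=\rho+\tau_1$
replaces the partial differential equations of~\cite{GJV,Z2} and the
graphs of~\cite{Z1}.
\end{remark}

\section{Coverings and averages over Young diagrams}
\label{Sec:coverings}

This section does not depend on the previous one. We express the series
of Theorem~\ref{Thm:Hurwitz} through certain averages, derive three
identities for the averages, and conclude that they lie in~$R$.

\subsection{The average $\langle f\rangle$}

The sum of all marked permutations of type $\mu$ (with markings
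forgotten) is central in $\Q[\mathfrak S_n]$. Let $f_\mu(\lambda)$ be
its eigenvalue in the representation $\lambda$. Thus $f_\emptyset=1$.
The eigenvalue of the sum of transpositions is the sum of contents of
the boxes \cite[I.7, Example~7]{Mac}:
$$
\kappa(\lambda)=f_{(2)}(\lambda)=\sum_{(i,j)\in\lambda}(j-i).
$$

\begin{definition}
Put $t=q/u^2$. For a diagram $\lambda$ with $n\geq0$ boxes, and for a
function $f$ on the set of all diagrams, let
$$
W(\lambda)=\left(\frac{\dim\lambda}{n!}\right)^2t^n e^{u\kappa(\lambda)},
\qquad
T=\sum_\lambda W(\lambda),
\qquad
\langle f\rangle=\frac1T\sum_\lambda f(\lambda)W(\lambda).
$$
\end{definition}

Consider the lists of $k$ marked permutations of types
$\mu_1,\dots,\mu_k$ and $c$ transpositions with product~$1$,
transitive or not. Taking the trace in the regular representation shows
that their number divided by $n!$ is
$$
\sum_{|\lambda|=n}\left(\frac{\dim\lambda}{n!}\right)^2
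f_{\mu_1}(\lambda)\cdots f_{\mu_k}(\lambda)\,\kappa(\lambda)^c.
$$
We give this number the weight $\xi^\mu t^nu^c/c!$, where the monomial
$\xi^\mu$ has one factor $\xi_{i,b}$ for each part $b$ of each $\mu_i$.
By the exponential formula, the logarithm of the resulting series
counts the transitive lists. For these, $c-2n=2g-2-r$, where $g\geq0$
is the genus. Consequently
\begin{equation}\label{Eq:logT}
\sum_{g\geq0}u^{2g-2}H_g=\log T,
\end{equation}
\begin{equation}\label{Eq:log}
\sum_{\mu\neq(\emptyset,\dots,\emptyset)}\xi^\mu
\sum_{g\geq0}u^{2g-2-r}H_{g;\mu_1,\dots,\mu_k}
=\log\sum_\mu\xi^\mu\,\langle f_{\mu_1}\cdots f_{\mu_k}\rangle.
\end{equation}
In the last formula $\mu$ runs over $k$-tuples of possibly empty
partitions.

\begin{definition}
For $x=(x_1,\dots,x_N)$, let
$$
\varphi(z)=\prod_{i=1}^N\frac{z-x_i}{z+i}
=1+\frac{\varphi_1}{z}+\frac{\varphi_2}{z^2}+\cdots.
$$
For a diagram $\lambda$ with at most $N$ rows we take
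$x_i=\lambda_i-i$. The result does not depend on $N$, so each
$\varphi_j$ is a function of $\lambda$. For instance, $\varphi_1=-n$.
\end{definition}

The next fact is due to Kerov and Olshanski~\cite{KO}. We prove it by
iterating Frobenius's residue computation for a single cycle.

\begin{proposition}\label{Prop:KO}
Each $f_\mu$ is a polynomial over $\Q$ in $\varphi_1,\varphi_2,\dots$.
\end{proposition}

\paragraph{Proof.}
Let $\mu=(b_1,\dots,b_p)$ be a partition of $m$. For
$x\in{\mathbb Z}^N$, let $G_\mu(x)$ be the coefficient of
$\prod y_i^{x_i+N}$ in
$$
\Delta(y)\;e^{y_1+\dots+y_N}\prod_{j=1}^p
\bigl(y_1^{b_j}+\dots+y_N^{b_j}\bigr).
$$
Frobenius's character formula \cite[I.7]{Mac} says that at
$x_i=\lambda_i-i$ this equals $\chi^\lambda(\mu\,1^{n-m})/(n-m)!$ if
$n\geq m$; it is $0$ if $n<m$. In particular, with $1/j!=0$ for $j<0$,
\begin{equation}\label{Eq:dim}
G_\emptyset(x)=\det\left(\frac1{(x_i+j)!}\right)
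=\frac{\Delta(x)}{\prod_i(x_i+N)!}
\end{equation}
takes the value $\dim\lambda/n!$. The number of marked permutations of
type $\mu$ is $n!/(n-m)!$ times a rational constant depending only on
$\mu$. So $f_\mu$ is that constant times $G_\mu/G_\emptyset$.

We show by induction on $p$ that $G_\mu=G_\emptyset\,Q_\mu$ on
${\mathbb Z}^N$, where $Q_\mu$ is a polynomial in the $\varphi_j$ that
does not depend on $N$. Adding a part $b$ to $\mu$ gives
$$
G_{\mu\cup b}(x)=\sum_{i=1}^NG_\mu(x-be_i),
$$
where the $e_i$ are the unit vectors. We may suppose that the $x_i$ are
distinct and at least $-N$, since otherwise $G_{\mu\cup b}(x)$ and
$G_\emptyset(x)$ both vanish. By~(\ref{Eq:dim}), the ratio
$G_\emptyset(x-be_i)/G_\emptyset(x)$ is the residue at $z=x_i$ of
$$
E(z)=-\frac{(z+N)_b}{b}\prod_{j=1}^N\frac{z-b-x_j}{z-x_j}
=-\frac{(z)_b}{b}\;\frac{\varphi(z-b)}{\varphi(z)}\,.
$$
Passing from $x$ to $x-be_i$ multiplies $\varphi(\zeta)$ by
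$1+b/(\zeta-x_i)$. Hence the value of $Q_\mu$ at $x-be_i$ is
$\widetilde Q(x_i)$, where $\widetilde Q(z)$ is a polynomial in $z$ and
the $\varphi_j(x)$, the same for all $i$ and $N$. Thus
$G_{\mu\cup b}/G_\emptyset$ is the sum of the finite residues of
$\widetilde Q(z)E(z)$, that is, the coefficient of $1/z$ in its
expansion at infinity. By the second expression for $E$, this is a
polynomial in the $\varphi_j$ independent of~$N$. \qed

\subsection{Three identities from orthogonal polynomials}

From now on all functions of $z$ are expanded in powers of $1/z$. The
average and the operators $D$ and $S$ act on the coefficients. Put
$$
\Psi_s(z)=(z)_s\;S^s\langle\varphi(z-s)\rangle\quad(s\geq0),
\qquad
v=D\log\frac{ST}{T},
\qquad
w=t\,\frac{ST\cdot S^{-1}T}{T^2}\,.
$$

\begin{proposition}\label{Prop:identities}
We have
\begin{align}
\Psi_1&=(z-v+D)\,\Psi_0,\label{Eq:up}\\
D\Psi_1&=-(Sw)\,\Psi_0,\label{Eq:down}\\
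\Delta(z_1,\dots,z_l)\,\langle\varphi(z_1)\cdots\varphi(z_l)\rangle
&=\det\bigl(\Psi_{l-j}(z_i)\bigr)_{i,j=1}^l.\label{Eq:det}
\end{align}
\end{proposition}

\paragraph{Proof.}
Fix $N\geq0$ and define a bilinear form on $K[z]$ by
$$
(P,Q)=\sum_{x\geq-N}P(x)\,Q(x)\,\omega(x),
\qquad
\omega(x)=\frac{t^x\,e^{ux(x+1)/2}}{\bigl((x+N)!\bigr)^2}\,.
$$
Let $M=N+s\geq0$. The rule $x_i=\lambda_i-i+s$ identifies the diagrams
with at most $M$ rows and the integer sequences
$x_1>\dots>x_M\geq-N$. Under this identification
\begin{equation}\label{Eq:dictionary}
\Delta(x)^2\prod_{i=1}^M\omega(x_i)=\gamma_s\,S^sW(\lambda),
\qquad
\prod_{i=1}^M(z-x_i)=(z+N)_M\;\varphi(z-s),
\end{equation}
where $\varphi$ is that of $\lambda$ and
$\gamma_s=\prod_{x=-N}^{s-1}t^xe^{ux(x+1)/2}$. The second equality is
the definition of $\varphi$. The first follows from~(\ref{Eq:dim}),
because adding a box $(i,j)$ to $\lambda$ multiplies
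$t^{x_i}e^{ux_i(x_i+1)/2}$ by $te^{u(s+j-i)}$.

Let $T_M$ be the sum of $\Delta(x)^2\prod\omega(x_i)$ over these
sequences. It equals $\gamma_s(1+O(q))$, so it is nonzero. By the
Cauchy--Binet formula it is the Gram determinant of
$1,z,\dots,z^{M-1}$. Hence there are monic orthogonal polynomials $P_M$
of every degree $M$, and $\nu_M=(P_M,P_M)$ equals $T_{M+1}/T_M$. We
prove three identities for them and then let $N$ grow.

\medskip

{\bf Differentiation.}
We have $D\omega(x)=x\,\omega(x)$ and $\deg DP_j<j$. Therefore
$$
\bigl((z+D)P_M,\,P_j\bigr)=D(P_M,P_j)\qquad\mbox{for }j\leq M.
$$
This gives the expansion of the monic polynomial $(z+D)P_M$ in the
orthogonal basis. With $M+1$ in place of $M$, it also gives
$(DP_{M+1},P_j)=-(P_{M+1},zP_j)$ for $j\leq M$. Thus
\begin{equation}\label{Eq:Lax}
P_{M+1}=\Bigl(z-\frac{D\nu_M}{\nu_M}+D\Bigr)P_M,
\qquad
DP_{M+1}=-\frac{\nu_{M+1}}{\nu_M}\,P_M.
\end{equation}

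{\bf The determinant.}
We claim that
\begin{equation}\label{Eq:Heine}
\sum_{x_1>\dots>x_M}
\Delta(z_1,\dots,z_l,x_1,\dots,x_M)\,\Delta(x)\prod_i\omega(x_i)
=T_M\det\bigl(P_{M+l-j}(z_i)\bigr)_{i,j=1}^l.
\end{equation}
Expand $\Delta(x)=\det(P_{M-j}(x_i))$. By antisymmetry of the first
factor, the left-hand side becomes the sum of
$\Delta(z,x)\prod_iP_{M-i}(x_i)\,\omega(x_i)$ over all
$x_1,\dots,x_M\geq-N$. Now write $\Delta(z,x)$ as a determinant with
columns $P_{M+l-1},\dots,P_0$, and sum over each $x_i$ within its own
row. By orthogonality, that row retains only its diagonal entry, which
becomes $\nu_{M-i}$. Since $\nu_0\cdots\nu_{M-1}=T_M$, the claim
follows.

\medskip

{\bf The limit.}
Fix $s\geq0$ and let $N\to\infty$. The bound on the number of rows does
not affect a sum weighted by $W(\lambda)$ modulo $q^{N+1}$. So
$T_{N+s}/\gamma_s\to S^sT$, which gives
$$
\nu_N\to\frac{ST}{T},\qquad
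\nu_{N+1}\to te^u\,\frac{S^2T}{ST},\qquad
\frac{D\nu_N}{\nu_N}\to v,\qquad
\frac{\nu_{N+1}}{\nu_N}\to Sw.
$$
Note that $\Delta(z,x)=\Delta(z)\Delta(x)\prod_{i,j}(z_j-x_i)$. Hence
(\ref{Eq:Heine}) for $l=1$, together with~(\ref{Eq:dictionary}), gives
$$
P_{N+s}(z)/(z+N)_N\to\Psi_s(z).
$$
Now take $M=N$. Divide (\ref{Eq:Lax}) by $(z+N)_N$ and (\ref{Eq:Heine})
by $T_N\prod_i(z_i+N)_N$. In the limit we obtain (\ref{Eq:up}),
(\ref{Eq:down}) and~(\ref{Eq:det}). \qed

\subsection{Proof of Theorem~\ref{Thm:Hurwitz}}

\begin{theorem}\label{Thm:average}
If $f$ is a polynomial over $\Q$ in $\varphi_1,\varphi_2,\dots$, then
$\langle f\rangle\in R$.
\end{theorem}

\paragraph{Proof.}
{\bf Step 1: $w$ and $v$ lie in $R$.}
Since $\varphi_1=-n$, we have $\Psi_1=z-SD\log T+O(1/z)$. So the
coefficient of $z^0$ in~(\ref{Eq:down}) yields the Toda equation
$$
D^2\log T=w.
$$
By~(\ref{Eq:logT}), the series $U=u^2w$ is therefore
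$\sum_{g\geq0}u^{2g}U_g$ with $U_g=D^2H_g$. The definition of $w$
becomes
$$
U=q\exp\bigl((S-2+S^{-1})\log T\bigr)
=q\exp\Bigl(U+\sum_{j\geq1}\frac{2u^{2j}}{(2j+2)!}\,D^{2j}U\Bigr).
$$
At $u=0$ this reads $U_0=qe^{U_0}$, so $U_0=Y$. For $g\geq1$ the
coefficient of $u^{2g}$ reads $U_g=Y\,(U_g+B_g)$, where $B_g$ is a
polynomial in the series $D^jU_h$ with $h<g$. By induction,
$U_g=ZB_g\in\A$. Thus $w\in R$. Then $v=(S-1)D\log T$ lies in $R$ by
Proposition~\ref{Prop:shift}.

\medskip

{\bf Step 2: the coefficients of $D\log\Psi_0$ lie in $R$.}
Write
$$
L(z)=\log\Psi_0(z)=\sum_{j\geq1}L_jz^{-j},\qquad \eta=DL.
$$
Recall that $\Psi_1(z)=z\,S\Psi_0(z-1)$. Dividing (\ref{Eq:down}) by
(\ref{Eq:up}) gives $S\eta(z-1)=-Sw/(z-v+\eta(z))$, or equivalently
$$
\eta(z)=\frac{-w}{z+1-S^{-1}v+S^{-1}\eta(z+1)}\,.
$$
The coefficient of $z^{-j}$ on the right is a polynomial in $w$,
$S^{-1}v$ and the $S^{-1}DL_i$ with $i<j$. By induction, $DL_j\in R$
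for all~$j$.

\medskip

{\bf Step 3: the coefficients of $\Psi_0$ lie in $R$.}
Divide (\ref{Eq:up}) by $z\Psi_0$ and take logarithms:
$$
SL(z-1)-L(z)=\log\Bigl(1+\frac{\eta(z)-v}{z}\Bigr)\in R[[1/z]].
$$
By Step~2 and Proposition~\ref{Prop:shift}, the series $SL(z-1)-L(z-1)$
also lies in $R[[1/z]]$. Subtracting, we find that
$$
L(z-1)-L(z)\in R[[1/z]].
$$
The coefficient of $z^{-j-1}$ in this difference is $jL_j$ plus an
integer combination of $L_1,\dots,L_{j-1}$. Hence every $L_j$ lies in
$R$, and so do the coefficients of $\Psi_0=e^L$.

\medskip

{\bf Step 4: products.}
It follows that every $\Psi_s$, and thus the right-hand side
of~(\ref{Eq:det}), has coefficients in $R$. Let $\theta:K\to\Q$ be any
$\Q$-linear form that vanishes on $R$. Applying it to the coefficients
of~(\ref{Eq:det}), we get
$$
\Delta(z_1,\dots,z_l)\cdot
\theta\langle\varphi(z_1)\cdots\varphi(z_l)\rangle=0
$$
in the integral domain $\Q[[z_1^{-1},\dots,z_l^{-1}]][z_1,\dots,z_l]$.
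So every such $\theta$ vanishes on all the averages
$\langle\varphi_{j_1}\cdots\varphi_{j_l}\rangle$. These averages
therefore lie in~$R$. \qed

\paragraph{Proof of Theorem~\ref{Thm:Hurwitz}.}
Let $k\geq1$. By Proposition~\ref{Prop:KO} and
Theorem~\ref{Thm:average}, all averages
$\langle f_{\mu_1}\cdots f_{\mu_k}\rangle$ lie in $R$. The coefficient
of $\xi^\mu$ on the right of~(\ref{Eq:log}) is a polynomial in such
averages. Hence $\sum_gu^{2g-2-r}H_{g;\mu_1,\dots,\mu_k}\in R$, which
means that every $H_{g;\mu_1,\dots,\mu_k}$ lies in~$\A$.

Let $k=0$. Marking one of the $n$ sheets gives $H_{g;(1)}=DH_g$.
Regarding the first of the $2n+2g-2$ transpositions as a marked
permutation of type $(2)$ gives $H_{g;(2)}=(2D+2g-2)H_g$. Therefore
$$
(2g-2)\,H_g=H_{g;(2)}-2H_{g;(1)}\in\A,
$$
and $H_g\in\A$ whenever $g\neq1$. \qed

\begin{example}
In Step~1 we have $B_1=D^2Y/12$, so $D^2H_1=Y^2/\bigl(12(1-Y)^4\bigr)$.
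This integrates to the known formula
$$
H_1=\frac1{24}\Bigl(\log\frac1{1-Y}-Y\Bigr).
$$
It is not rational in $Y$, so the case $(g,k)=(1,0)$ must indeed be
excluded.
\end{example}

\section{Sources of the method}
\label{Sec:sources}

Zvonkine~\cite{Z1} compares the role of $\A$ for the sphere with that
of quasi-modular forms for the torus. The proof above extends the
comparison. For the torus, Bloch and Okounkov~\cite{BO} showed that
polynomials in the $\varphi_j$ have quasi-modular averages for the
weight $q^n$, and Eskin and Okounkov~\cite{EO} passed to coverings by
Proposition~\ref{Prop:KO}. We have borrowed this plan, with
Theorem~\ref{Thm:average} in place of the Bloch--Okounkov theorem.

The Toda equation of Step~1 was proposed by Pandharipande~\cite{P} and
proved by Okounkov~\cite{O}. Dubrovin, Yang and Zagier~\cite{DYZ} use it
in their study of the case $k=0$, and Step~1 should not be regarded as
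new. Toda equations with arbitrary insertions, and the interplay
between the lattice shift and the string equation, appear in the work
of Okounkov and Pandharipande~\cite{OP}.

Formula~(\ref{Eq:Heine}) goes back to Heine and
Christoffel~\cite[Chapter~II]{Sz}; see also~\cite{BH}.
Equations~(\ref{Eq:Lax}) are the standard link between orthogonal
polynomials and the Toda lattice~\cite{Mo}. For the use of discrete
orthogonal polynomials with Plancherel weights, see~\cite{J}. Without
the factor $e^{u\kappa}$, the Plancherel sum of $\varphi(z)$ and a
difference equation for it are studied in~\cite{DMNPS}.

What we have not found in the literature is the argument of Steps~2--4,
which carries membership in $R$ from the single series $w$ to all
averages, and the resulting proof of Theorem~\ref{Thm:Hurwitz}.

\end{document}
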